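\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BG}{\mathbb G}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\CM}{\mathcal M_{\BC}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Can}{Can}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
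\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\title[Motivic DT invariants of $\BA^3$ via block matrices]
{Higher rank motivic Donaldson--Thomas invariants of $\BA^3$\\
via block matrices, and their limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Cazzaniga--Ralaivaosaona--Ricolfi.
The product formula for the virtual motives of the Quot scheme of points on $\BA^3$
is derived from two computations with $2\times2$ block matrices and the rational
canonical form, without assuming the Feit--Fine formula. The Gaussian limit law then
follows by dominated convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $r\geq1$. The purpose of this paper is to determine, as simply as we can, the series
\[
\DT_r(q)=\sum_{n\geq0}\,\bigl[\Quot_{\BA^3}(\mathscr O^{\oplus r},n)\bigr]_{\vir}\,q^n
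\in\CM[[q]]
\]
and the limit law of its coefficients. The motivic ring $\CM$ and the virtual motives
are recalled in \S\,\ref{sec:motives} and \S\,\ref{sec:quot}. Theorems \ref{A} and
\ref{B} below are the main results of Cazzaniga, Ralaivaosaona and Ricolfi \cite{CRR}.

\begin{thm}\label{A}
In $\CM[[q]]$ one has
\begin{equation}\label{eq:main}
\DT_r(q)=\prod_{m\geq1}\prod_{k=0}^{rm-1}\bigl(1-\BL^{2+k-\frac{rm}2}q^m\bigr)^{-1}
=\prod_{i=1}^r\DT_1\bigl(q\BL^{\frac{-r-1}2+i}\bigr).
\end{equation}
\end{thm}

The case $r=1$ is due to Behrend, Bryan and Szendr\H oi \cite{BBS}. Their method was
extended to all ranks in the theses \cite{Caz,Ric}, and \cite{CRR} gives a proof by
wall-crossing. These arguments reduce the problem to the class of the commuting
variety, which they obtain from the Feit--Fine formula. The infinite product comes
from that formula, whose proof is a substantial part of the whole. Feit and Fine
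\cite{FF} use the Fitting decomposition, the classification of nilpotent matrices, the
structure of their centralisers, and an orbit count for the invertible part; see also
\cite{Huang}. The motivic proof of Bryan and Morrison \cite{BM} uses a power structure
on the Grothendieck ring of stacks.

Our simplification is to restrict a commuting pair $(B,C)$ to the image of $C$. The
equations for extending the restricted pair are linear and always solvable, and this
gives a functional equation
\[
\sF(t,u)=\sE(tu)\,\sF(t,tu)
\]
for the series counting commuting pairs by size and by $\dim\ker C$
(Proposition \ref{prop:image}), where $\sE$ is Euler's series. This one step replaces
the Fitting decomposition, the nilpotent classes and their centralisers. We have not
found this derivation in the literature, although filtering by the images of an
endomorphism is a familiar device, used for instance in \cite{Sch}.

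The other two steps are shortened forms of known arguments. Proposition \ref{prop:span}
is the stratification of \cite{BBS}, arranged so that the standard cancellation of a
linear variable does all the work. Lemma \ref{lem:invertible} is the orbit count of
\cite{FF}, written as a piecewise isomorphism. We use no stacks, wall-crossing, quantum
tori, power structures or completions of $\CM$. Apart from the construction of the
invariants and textbook facts, we import only a general result on vanishing cycles,
Proposition \ref{prop:BBS}, on which the earlier proofs also rest.

\smallskip
Put $T=\BL^{1/2}$. The coefficient of $q^n$ in \eqref{eq:main} is a Laurent polynomial
$M_{n,r}(T)$ with nonnegative integer coefficients. In \cite{CRR} it is viewed as the
generating polynomial of a statistic $S_{n,r}$ on $r$-tuples of plane partitions of
total size $n$, taken with the uniform measure. We need only the law of $S_{n,r}$,
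which is determined by
\[
\BE\bigl(T^{S_{n,r}}\bigr)=M_{n,r}(T)/M_{n,r}(1).
\]

\begin{thm}\label{B}
The law of $n^{-2/3}S_{n,r}$ tends weakly, as $n\to\infty$, to
$\mathcal N(\mu,\sigma^2)$, where
\[
\mu=\frac{r^{1/3}\pi^2}{2^{5/3}\zeta(3)^{2/3}},\qquad
\sigma^2=\frac{r^{5/3}}{(2\zeta(3))^{1/3}}.
\]
\end{thm}

Morrison \cite{Mor} proved the case $r=1$ by moments and the circle method. The proof
in \cite{CRR} passes through a limit theorem for three statistics, which we neither use
nor reprove. It follows a moving saddle point by means of Mellin transforms. In
\S\,\ref{sec:limit} we take $|T|=1$. The contour can then be kept independent of $T$,
and leading terms of Riemann sums are all we need. The tools are classical: the ratio
\eqref{eq:ratio} is Bartlett's formula for a conditional characteristic function (see
\cite{Holst}), and the passage to the limit follows Khinchin's probabilistic method,
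as applied to partitions in \cite{BD,GSE}.

\section{Background material}

\subsection{Motives and vanishing cycles}\label{sec:motives}
Varieties are over $\BC$ and may be reducible. Let $\BL=[\BA^1]$. The ring $\CM$ is
obtained from $K_0(\Var_\BC)$ by inverting the classes
$[\GL_n]=\prod_{i=0}^{n-1}(\BL^n-\BL^i)$ and adjoining $\BL^{-1/2}$; it is the ring
used in \cite{CRR}. Classes are multiplicative in Zariski locally trivial fibrations.
These include principal $\GL_n$-bundles and torsors under vector bundles.

For a regular function $f$ on a variety $X$, put
\[
\delta(X,f)=[f^{-1}(0)]-[f^{-1}(1)].
\]
If $X$ is smooth, the virtual motive of the critical locus of $f$ is by definition
$-\BL^{-(\dim X)/2}[\phi_f]$, where $[\phi_f]$ is the absolute motivic vanishing cycle
of Denef and Loeser.

\begin{prop}[{\cite[Prop.~1.11 and Appendix B]{BBS}}]\label{prop:BBS}
Let $X$ be a smooth quasi-projective variety with a linearised action of a torus $\BT$,
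and let $f\colon X\to\BA^1$ be equivariant for a primitive character of $\BT$. Suppose
that some subgroup $\BG_m\subset\BT$ has compact fixed locus, and that
$\lim_{\lambda\to0}\lambda\cdot x$ exists for this subgroup and every $x\in X$. Then
$[\phi_f]$ has trivial monodromy and equals $-\delta(X,f)$.
\end{prop}

\subsection{Two counting rules}
Write $\End_n$ for the space of $n\times n$ matrices.

\begin{lemma}\label{lem:block}
Let $n=k+l$, let $Y\to\Gr(k,n)$ be a $\GL_n$-equivariant morphism, and let $Y_0$ be its
fibre over the coordinate subspace $\BC^k$. Then
\[
\frac{[Y]}{[\GL_n]}=\frac{[Y_0]}{\BL^{kl}[\GL_k][\GL_l]}.
\]
\end{lemma}

\begin{proof}
The orbit map $\GL_n\to\Gr(k,n)$ has Zariski local sections, and these trivialise both
$\GL_n$ and $Y$ over $\Gr(k,n)$. The stabiliser of $\BC^k$ has class
$\BL^{kl}[\GL_k][\GL_l]$.
\end{proof}

Let $f_l=\Tr A[B,C]$ on $\End_l^3$, and let $\Com_l\subset\End_l^2$ be the variety of
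commuting pairs $(B,C)$.

\begin{lemma}\label{lem:cancel}
For every regular function $h$ on a variety $X$,
\[
\delta(X\times\End_l^3,\,h+f_l)=\BL^{l^2}[\Com_l]\,\delta(X,h).
\]
\end{lemma}

\begin{proof}
Where $[B,C]\neq0$, the function $h+f_l$ is affine and nonconstant in $A$. There the
two level sets are bundles of affine hyperplanes over the same base, and they cancel.
Where $[B,C]=0$, the function is $h$ and $A$ is free.
\end{proof}

\section{The motivic partition function of the Quot scheme}

\subsection{The virtual motive as a difference of fibres}\label{sec:quot}
Let $R_n=\End_n^3\times\Hom(\BC^r,\BC^n)$, and regard $f_n$ as a $\GL_n$-invariant
function on $R_n$. The \emph{span} of $(A,B,C,v)\in R_n$ is the smallest subspace of
$\BC^n$ that contains the image of $v$ and is stable under $A$, $B$ and $C$. Let
$U_n\subset R_n$ be the open set where the span is $\BC^n$.

We recall the construction of the invariants from \cite[\S\,2]{BR}. The set $U_n$ is a
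principal $\GL_n$-bundle over a smooth variety $N_n$ of dimension $2n^2+rn$. This
variety is the GIT quotient of $R_n$ for the determinant character, so it is projective
over $\Spec\BC[R_n]^{\GL_n}$. The critical locus of $f_n$ on $N_n$ is
$\Quot_{\BA^3}(\mathscr O^{\oplus r},n)$ \cite[Thm.~2.6]{BR}, and the virtual motive of
the Quot scheme is defined by the pair $(N_n,f_n)$.

The torus $\BG_m^3$ scaling $A$, $B$, $C$ has a linearised action on this GIT quotient,
and $f_n$ has the primitive character $t_1t_2t_3$. The centre of $\GL_n$ scales only
$v$, so invariant polynomials do not involve $v$. Hence the diagonal $\BG_m$ contracts
$\Spec\BC[R_n]^{\GL_n}$ to a point. By projectivity, its limits exist on $N_n$ and its
fixed locus is compact. Proposition \ref{prop:BBS} therefore gives
\begin{equation}\label{eq:vir}
\DT_r(\BL^{r/2}t)=\sum_{n\geq0}\frac{\delta(U_n,f_n)}{\BL^{n^2}[\GL_n]}\,t^n.
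\end{equation}

\subsection{Restriction to the span}
Set
\[
\sF(t)=\sum_{n\geq0}\frac{[\Com_n]}{[\GL_n]}\,t^n.
\]

\begin{prop}\label{prop:span}
We have $\sF(\BL^rt)=\DT_r(\BL^{r/2}t)\,\sF(t)$.
\end{prop}

\begin{proof}
The span is the column space of the matrix formed by the blocks $w(A,B,C)v$, where $w$
runs over the words of length less than $n$. So for $n=k+l$, the locus in $R_n$ where
the span has dimension $k$ is locally closed and maps equivariantly to $\Gr(k,n)$. Over
$\BC^k$ the three matrices are block upper triangular. Their upper left blocks form,
with $v$, a point of $U_k$, and the remaining blocks are free. The fibre is thus
$U_k\times\BA^{3kl}\times\End_l^3$, and on it $f_n=f_k+f_l$.

Apply Lemma \ref{lem:cancel} to $R_n$ and to these fibres, and Lemma \ref{lem:block} to
the two level sets in each stratum. We obtain
\[
\BL^{n^2+rn}\frac{[\Com_n]}{[\GL_n]}
=\frac{\delta(R_n,f_n)}{[\GL_n]}
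=\sum_{k+l=n}\BL^{2kl+l^2}\,\frac{\delta(U_k,f_k)}{[\GL_k]}\,\frac{[\Com_l]}{[\GL_l]}.
\]
Since $2kl+l^2=n^2-k^2$, it remains to divide by $\BL^{n^2}$ and use \eqref{eq:vir}.
\end{proof}

\subsection{Restriction to the image}
Let $\Com_{n,l}\subset\Com_n$ be the locus where $\dim\ker C=l$, and put
\[
c_{n,l}=\frac{[\Com_{n,l}]}{[\GL_n]},\qquad
\sF(t,u)=\sum_{n\geq l\geq0}c_{n,l}\,t^nu^l,
\]
so that $\sF(t)=\sF(t,1)$. Define also
\[
e_l=\frac{\BL^{l^2}}{[\GL_l]}=\prod_{i=1}^l(1-\BL^{-i})^{-1},\qquad
\sE(z)=\sum_{l\geq0}e_lz^l.
\]
The relation $(1-\BL^{-l})e_l=e_{l-1}$ says that
\begin{equation}\label{eq:euler}
\sE(\BL z)=(1-\BL z)^{-1}\sE(z).
\end{equation}

\begin{prop}\label{prop:image}
We have $\sF(t,u)=\sE(tu)\,\sF(t,tu)$.
\end{prop}

\begin{proof}
The image of $C$ defines an equivariant morphism $\Com_{k+l,l}\to\Gr(k,k+l)$. As $B$
preserves this image, the fibre over $\BC^k$ consists of the pairs
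\[
B=\begin{pmatrix}B'&G\\0&H\end{pmatrix},\qquad
C=\begin{pmatrix}C'&D\\0&0\end{pmatrix}
\]
such that
\[
[B',C']=0,\qquad
\begin{pmatrix}C'&D\end{pmatrix}\colon\BC^{k+l}\to\BC^k\ \text{is onto},\qquad
\begin{pmatrix}C'&D\end{pmatrix}\begin{pmatrix}G\\H\end{pmatrix}=B'D.
\]
We impose these conditions in order. First choose $(B',C')\in\Com_{k,j}$ for some $j$.
The spaces $\coker C'$ form a vector bundle of rank $j$ over $\Com_{k,j}$, and $D$ must
map $\BC^l$ onto $\coker C'$. This forces $j\leq l$, and the choices of $D$ form a
Zariski locally trivial fibration with fibre class
\[
\BL^{(k-j)l}\prod_{i=0}^{j-1}(\BL^l-\BL^i)=\BL^{kl}\,\frac{e_{l-j}}{e_l}.
\]
Now $\begin{pmatrix}C'&D\end{pmatrix}$ is onto and has a kernel of dimension $l$. So the
last equation is always solvable, and its solutions $(G,H)$ form a torsor under a
vector bundle of rank $l^2$. Since $\BL^{l^2}/e_l=[\GL_l]$, the fibre over $\BC^k$ has
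class $\BL^{kl}[\GL_l]\sum_{j\leq l}e_{l-j}[\Com_{k,j}]$. By Lemma \ref{lem:block},
\[
c_{k+l,l}=\sum_{j=0}^{l}e_{l-j}\,c_{k,j}.
\]
Multiply by $t^k(tu)^l$ and sum over $k,l\geq0$.
\end{proof}

The initial value for this functional equation counts the pairs with $C$ invertible.

\begin{lemma}\label{lem:invertible}
We have $\sF(t,0)=\prod_{m\geq1}(1-\BL t^m)^{-1}$.
\end{lemma}

\begin{proof}
Let $\Can_n$ be the variety of sequences $p=(p_1,p_2,\dots)$ of monic polynomials with
$\sum_m m\deg p_m=n$. It is a disjoint union of affine spaces, and
$\sum_n[\Can_n]t^n=\prod_m(1-\BL t^m)^{-1}$. Let $J(p)\in\End_n$ be the direct sum of the
companion matrices of the products $p_ip_{i+1}\cdots$ for $i\geq1$. By the rational
canonical form, an $n\times n$ matrix over any field $K\supset\BC$ is conjugate over $K$
to $J(p)$ for exactly one $p\in\Can_n(K)$.

Apply this at generic points. Noetherian induction gives a finite stratification of
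$\End_n$, and morphisms $B\mapsto(p_B,g_B)\in\Can_n\times\GL_n$ on the strata, such that
$B=g_BJ(p_B)g_B^{-1}$. The map
\[
\Com_{n,0}\to\Can_n\times\GL_n,\qquad(B,C)\mapsto(p_B,\,Cg_B),
\]
has inverse $(p,g)\mapsto(B,\,gg_B^{-1})$, where $B=gJ(p)g^{-1}$. Both maps are regular
over each stratum, so $c_{n,0}=[\Can_n]$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Iterating Proposition \ref{prop:image} gives
$\sF(t,1)=\sE(t)\sE(t^2)\cdots\sE(t^d)\,\sF(t,t^d)$ for every $d\geq1$, and
$\sF(t,t^d)\equiv\sF(t,0)$ modulo $t^d$. By Lemma \ref{lem:invertible} and
\eqref{eq:euler},
\[
\sF(t)=\prod_{m\geq1}\frac{\sE(t^m)}{1-\BL t^m}=\prod_{m\geq1}\sE(\BL t^m),
\]
which is the Feit--Fine formula. Proposition \ref{prop:span} and \eqref{eq:euler} now
yield
\[
\DT_r(\BL^{r/2}t)=\prod_{m\geq1}\frac{\sE(\BL^{rm+1}t^m)}{\sE(\BL t^m)}
=\prod_{m\geq1}\prod_{k=0}^{rm-1}\bigl(1-\BL^{2+k}t^m\bigr)^{-1}.
\]
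Setting $t=\BL^{-r/2}q$ gives the first equality in \eqref{eq:main}. For the second,
write $k=(i-1)m+k'$ with $1\leq i\leq r$ and $0\leq k'<m$. Then
\[
\BL^{2+k-\frac{rm}2}q^m=\BL^{2+k'-\frac m2}\bigl(q\BL^{\frac{-r-1}2+i}\bigr)^m,
\]
and we apply the first equality in rank one for each $i$.\qed

\section{The Gaussian limit law}\label{sec:limit}

In \S\,\ref{sec:char} we write the characteristic function of $S_{n,r}$ as a ratio of
two integrals and state the two properties of the integrand that we need. Theorem
\ref{B} is deduced in \S\,\ref{sec:deduce}, and the two properties are checked in
\S\,\ref{sec:estimates}.

\subsection{The characteristic function}\label{sec:char}
The set $I_m=\{4+2k-rm:0\leq k<rm\}$ has $rm$ elements, with mean $3$ and variance
$(r^2m^2-1)/3$. For complex $T$ and $q$ with $|T|=1$ and $|q|<1$, the product in
\eqref{eq:main} converges absolutely to
\begin{equation}\label{eq:Z}
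Z(T,q)=\sum_{n\geq0}M_{n,r}(T)q^n
=\exp\Bigl(\sum_{j,m\geq1}\sum_{s\in I_m}\frac{T^{js}q^{jm}}j\Bigr).
\end{equation}

For integers $0\leq a<b$ and $\rho>0$, let
$\Sigma_{a,b}=\sum_{j,m\geq1}j^am^be^{-\rho jm}$. The Riemann sum
$G_b(h)=h\sum_{m\geq1}(hm)^be^{-hm}$ is continuous for $h>0$. It tends to $b!$ as
$h\to0$ and to $0$ as $h\to\infty$, so it is bounded. Hence
\begin{equation}\label{eq:sums}
\rho^{b+1}\Sigma_{a,b}=\sum_{j\geq1}\frac{G_b(\rho j)}{j^{b+1-a}}
\longrightarrow b!\,\zeta(b+1-a)\qquad\text{as }\rho\to0.
\end{equation}
As $\rho$ grows, $\Sigma_{0,2}$ decreases continuously from $\infty$ to $0$. We may thus
define $\rho=\rho(n)$ by $r\Sigma_{0,2}=n$. Then $\rho\to0$ and $n\rho^3\to2r\zeta(3)$
as $n\to\infty$.

For real $x$ and $y$, put
\begin{equation}\label{eq:Lambda}
\Lambda_n(x,y)=-\ii n\rho^2x+\sum_{j,m\geq1}\sum_{s\in I_m}\frac{e^{-\rho jm}}j
\Bigl(e^{\ii\rho^2j(mx+sy)}-1\Bigr).
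\end{equation}
By \eqref{eq:Z},
\[
e^{\Lambda_n(x,y)}=e^{-\ii n\rho^2x}\,
Z\bigl(e^{\ii\rho^2y},e^{-\rho+\ii\rho^2x}\bigr)\big/Z(1,e^{-\rho}).
\]
Integrating in $x$ over any interval of length $2\pi\rho^{-2}$ extracts
$M_{n,r}(e^{\ii\rho^2y})$, up to a positive factor independent of $y$. Therefore
\begin{equation}\label{eq:ratio}
\BE\bigl(e^{\ii y\rho^2S_{n,r}}\bigr)=\frac{\mathcal J_n(y)}{\mathcal J_n(0)},\qquad
\mathcal J_n(y)=\int_{|x+ry|\leq\pi\rho^{-2}}e^{\Lambda_n(x,y)}\,dx.
\end{equation}

\begin{prop}\label{prop:estimates}
The function $\Lambda_n$ has the following properties.
\begin{enumerate}
\item[(i)] For fixed $x$ and $y$, as $n\to\infty$,
\[
\Lambda_n(x,y)\longrightarrow3r\zeta(2)\,\ii y-r^3\zeta(3)y^2-3r\zeta(3)x^2.
\]
\item[(ii)] Put $\xi=x+ry$. There is an absolute constant $c>0$ such that
\[
\operatorname{Re}\Lambda_n(x,y)\leq-c\min(\xi^2,|\xi|)
\qquad\text{whenever }\rho\leq1\text{ and }|\xi|\leq\pi\rho^{-2}.
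\]
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{B}}\label{sec:deduce}
By Proposition \ref{prop:estimates}, dominated convergence applies to both integrals in
\eqref{eq:ratio}. The common factor $\int_{\mathbb R}e^{-3r\zeta(3)x^2}dx$ cancels,
leaving
\[
\BE\bigl(e^{\ii y\rho^2S_{n,r}}\bigr)\longrightarrow
\exp\bigl(3r\zeta(2)\,\ii y-r^3\zeta(3)y^2\bigr).
\]
By L\'evy's continuity theorem, $\rho^2S_{n,r}$ converges in law to
$\mathcal N(3r\zeta(2),2r^3\zeta(3))$. Since $n^{2/3}\rho^2\to(2r\zeta(3))^{2/3}$, the
variable $n^{-2/3}S_{n,r}$ has a normal limit whose mean and variance are
\[
\frac{3r\zeta(2)}{(2r\zeta(3))^{2/3}}=\mu,\qquad
\frac{2r^3\zeta(3)}{(2r\zeta(3))^{4/3}}=\sigma^2,
\]
where we used $\zeta(2)=\pi^2/6$.\qed

\subsection{Proof of Proposition \ref{prop:estimates}}\label{sec:estimates}
(i) Insert in \eqref{eq:Lambda} the expansion
$e^{\ii\theta}-1=\ii\theta-\theta^2/2+O(|\theta|^3)$, which is uniform in real $\theta$.
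With constants depending only on $r$, $x$ and $y$, we have
\begin{gather*}
\sum_{s\in I_m}(mx+sy)=rm^2x+3rmy,\\
\sum_{s\in I_m}(mx+sy)^2=\Bigl(rx^2+\frac{r^3y^2}3\Bigr)m^3+O(m^2),\qquad
\sum_{s\in I_m}|mx+sy|^3=O(m^4).
\end{gather*}
The first order term in $x$ cancels against $-\ii n\rho^2x$, because $r\Sigma_{0,2}=n$.
What remains is
\[
\Lambda_n(x,y)=3r\,\ii y\,\rho^2\Sigma_{0,1}
-\frac12\Bigl(rx^2+\frac{r^3y^2}3\Bigr)\rho^4\Sigma_{1,3}
+O\bigl(\rho^4\Sigma_{1,2}+\rho^6\Sigma_{2,4}\bigr).
\]
By \eqref{eq:sums}, $\rho^2\Sigma_{0,1}\to\zeta(2)$ and $\rho^4\Sigma_{1,3}\to6\zeta(3)$,
while the error is $O(\rho)$.

\smallskip
(ii) Every term of \eqref{eq:Lambda} has real part at most $0$. As is usual in such
bounds, we keep only the terms with $j=1$. Put $T=e^{\ii\rho^2y}$ and
$q=e^{-\rho+\ii\rho^2x}$. Summing geometric series gives the closed form
\[
g(T,q)=\sum_{m\geq1}\sum_{s\in I_m}T^sq^m
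=\frac{q\sum_{s\in I_1}T^s}{(1-T^rq)(1-T^{-r}q)},
\]
familiar from the plethystic expressions in \cite{BBS,CRR}. Let
$\kappa=|q|/(1-|q|)^2$ and $w=4\kappa\sin^2(\rho^2\xi/2)$. Then $g(1,|q|)=r\kappa$,
\[
|1-T^{-r}q|\geq1-|q|\qquad\text{and}\qquad|1-T^rq|=(1-|q|)\sqrt{1+w}.
\]
It follows that
\[
\operatorname{Re}\Lambda_n(x,y)\leq|g(T,q)|-g(1,|q|)
\leq-r\kappa\Bigl(1-\frac1{\sqrt{1+w}}\Bigr)\leq-\frac\kappa4\min(w,1).
\]
For $\rho\leq1$ we have $\kappa\geq e^{-1}\rho^{-2}$. For $|\rho^2\xi|\leq\pi$ we have
$|\sin(\rho^2\xi/2)|\geq\rho^2|\xi|/\pi$, and so $w\geq\rho^2\xi^2/\pi^2$. Hence
\[
\operatorname{Re}\Lambda_n(x,y)\leq-\frac1{4e}\min\Bigl(\frac{\xi^2}{\pi^2},\,\rho^{-2}\Bigr),
\]
and (ii) follows from $\rho^{-2}\geq|\xi|/\pi$.\qed

\begin{thebibliography}{99}

\bibitem{BD} L.~B\'aez-Duarte, \emph{Hardy--Ramanujan's asymptotic formula for partitions
and the central limit theorem}, Adv. Math. \textbf{125} (1997), 114--120.

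\bibitem{BR} S.~V.~Beentjes and A.~T.~Ricolfi, \emph{Virtual counts on Quot schemes and
the higher rank local DT/PT correspondence}, Math. Res. Lett. \textbf{28} (2021);
arXiv:1811.09859, whose numbering we use.

\bibitem{BBS} K.~Behrend, J.~Bryan and B.~Szendr\H oi, \emph{Motivic degree zero
Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013), 111--160;
arXiv:0909.5088, whose numbering we use.

\bibitem{BM} J.~Bryan and A.~Morrison, \emph{Motivic classes of commuting varieties via
power structures}, J. Algebraic Geom. \textbf{24} (2015); arXiv:1206.5864.

\bibitem{Caz} A.~Cazzaniga, \emph{On some computations of refined Donaldson--Thomas
invariants}, DPhil thesis, University of Oxford, 2015.

\bibitem{CRR} A.~Cazzaniga, D.~Ralaivaosaona and A.~T.~Ricolfi, \emph{Higher rank motivic
Donaldson--Thomas invariants of $\BA^3$ via wall-crossing, and asymptotics},
arXiv:2004.07020.

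\bibitem{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite
field}, Duke Math. J. \textbf{27} (1960), 91--94.

\bibitem{GSE} B.~L.~Granovsky, D.~Stark and M.~Erlihson, \emph{Meinardus' theorem on
weighted partitions: extensions and a probabilistic proof}, arXiv:math/0701584.

\bibitem{Holst} L.~Holst, \emph{Two conditional limit theorems with applications},
Ann. Statist. \textbf{7} (1979), 551--557.

\bibitem{Huang} Y.~Huang, \emph{Counting on the variety of modules over the quantum
plane}, Algebr. Comb. \textbf{5} (2022), 583--592.

\bibitem{Mor} A.~Morrison, \emph{A Gaussian distribution for refined DT invariants and 3D
partitions}, arXiv:1303.3882.

\bibitem{Ric} A.~T.~Ricolfi, \emph{Local Donaldson--Thomas invariants and their
refinements}, PhD thesis, University of Stavanger, 2017.

\bibitem{Sch} O.~Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles
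over smooth projective curves}, Ann. of Math. (2) \textbf{183} (2016), 297--362.

\end{thebibliography}
\end{document}
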